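\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf A Note on Paraproducts with Projection Valued Symbols}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\bf Abstract.} T.~Mei showed that a dyadic paraproduct whose
symbol takes values in the $n\times n$ contractions can have norm
$c\log(n+1)$. We prove this by a short exact computation that quotes no
other result. The symbol is an explicit orthogonal projection, and each
of $\lfloor\log_3 n\rfloor$ scales adds $1/(6\sqrt3)$ to the lower
bound. The same symbol gives Mei's estimate for sweep functions. We also
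remove the John--Nirenberg theorem from the proof of his extrapolation
theorem for noncommutative martingales.
\end{quotation}

\section{Introduction}

Let $(\F_k)_{k\ge0}$ be the dyadic filtration of the circle $\mathbb T$,
with normalized measure and $\F_0$ trivial. Write $E_k$ for the
conditional expectations and $d_k=E_k-E_{k-1}$. A function $b$ from
$\mathbb T$ to the complex $n\times n$ matrices $M_n$ is the symbol of
the paraproduct
\begin{equation}\label{def}
\pi_b(f)=\sum_{k\ge1}(d_kb)(E_{k-1}f),\qquad f\in L^2(\ell_n^2).
\end{equation}
With $|x|^2=x^*x$, the column BMO norm of $b$ is
\[
\|b\|_{\BMO_c}=\sup_{l\ge1}\Big\|E_l\sum_{k\ge l}|d_kb|^2
\Big\|_{L^\infty(M_n)}^{1/2}.
\]

For $n=1$ this is comparable to the norm of $\pi_b$. For general $n$,
Katz \cite{K} and Nazarov, Treil and Volberg \cite{NTV} obtained
\begin{equation}\label{katz}
\|\pi_b\|_{L^2(\ell_n^2)\to L^2(\ell_n^2)}\le C\log(n+1)\|b\|_{\BMO_c},
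\end{equation}
and Nazarov, Pisier, Treil and Volberg \cite{NPTV} showed that the
logarithm is needed. Is it still needed when $b$ is bounded? The main
theorem of Mei's paper \cite{M} says that it is; see \cite{H} for the
consequences for operator valued $T(1)$ theorems. We give a simpler
proof of that theorem, in the following form.

\begin{theorem}\label{main}
Let $n\ge1$. There is a step function $b:\mathbb T\to M_n$ whose values
are orthogonal projections, so that $\|b\|_{L^\infty(M_n)}\le1$, and for
which
\[
\|\pi_b\|_{L^2(\ell_n^2)\to L^2(\ell_n^2)}\ge\frac1{23}\log(n+1).
\]
\end{theorem}

The argument in \cite{M} (see also \cite[Chapter 12]{HNVW}) is a
reduction. Through a decomposition into rank one matrices and the
duality of $L^1(S_n^1)$ with $L^\infty(M_n)$, it bounds the triangle
projection on the trace class $S_n^1$ by paraproducts. The logarithm is
then quoted from Kwapie\'n and Pe\l czy\'nski \cite{KP}. The usual proof
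of their estimate needs one more duality and Hilbert's inequality for
the matrix $(1/(j-k))_{j\ne k}$.

None of these steps occurs below. The symbol is a contraction because it
is a projection, and the lower bound is the imaginary part of one inner
product, which we compute exactly.

We keep from \cite{M} the diagonal matrix of Rademacher functions and
the test functions made from it, which Mei credits to discussions with
Pisier. What we add is the symbol, built from the standard triadic Haar
system, and the count by scales. Two earlier ideas are related to this
choice. Petermichl \cite{Pe} modelled the Hilbert transform by an
operator on Haar functions, and Paszkiewicz \cite{Pa} used triadic
constructions for lower bounds of Rademacher--Menshov type.

The second result of \cite{M} concerns a von Neumann algebra $\M$ with a
normal faithful tracial state $\tau$, generated by an increasing
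filtration $(\M_k)_{k\ge0}$ with conditional expectations $E_k$. The
filtration is assumed \emph{regular}: for some $\rho\ge1$,
\begin{equation}\label{reg}
\|a\|_\infty\le\rho\|E_{k-1}a\|_\infty,\qquad k\ge1,\quad 0\le a\in\M_k.
\end{equation}
For $b\in L^2(\M)$ and $f\in\bigcup_k\M_k$, define $\pi_b(f)$ by
\eqref{def} and put $\widetilde\pi_b(f)=\sum_{k\ge1}(E_{k-1}f)(d_kb)$.

\begin{theorem}[Mei]\label{extra}
Suppose that $\pi_b$ and $\widetilde\pi_b$ are bounded on $L^p(\M)$ for
some $1<p<\infty$. Then the same holds on $L^q(\M)$ whenever
$p<q<\infty$.
\end{theorem}

Section 2 proves Theorem \ref{main} and is self-contained. Section 3 is
an independent supplement that shortens the proof of Theorem
\ref{extra}. Like \cite{M}, it relies on Musat's interpolation theorem,
but it does without the noncommutative John--Nirenberg theorem of
\cite{JM}.

\section{Proof of Theorem 1.1 and the Sweep of the Same Symbol}

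Let $r_k$ be the $k$-th Rademacher function. It is $\F_k$-measurable,
$r_k^2=1$ and $E_{k-1}r_k=0$. Put $\omega=e^{2\pi i/3}$. Inner products
are linear in the first variable.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Suppose first that $n=3^m$
with $m\ge1$. Cut $\{1,\dots,n\}$ into three equal intervals, cut each
of these in three, and so on. Let $\mathcal T$ consist of
$\{1,\dots,n\}$ and all the resulting intervals other than single
points. It is made of $m$ partitions of $\{1,\dots,n\}$, so
$\sum_{I\in\mathcal T}|I|=mn$. If $I\in\mathcal T$ has thirds
$I_0,I_1,I_2$ from left to right, set
\[
h_I=|I|^{-1/2}\big(1_{I_0}+\omega1_{I_1}+\omega^21_{I_2}\big)\in\ell_n^2.
\]
These unit vectors are orthogonal, since each has sum zero and $h_I$ is
constant on every shorter interval of $\mathcal T$. Let $Q=(q_{jk})$ be
the orthogonal projection onto their span, so that
$q_{jk}=\sum_Ih_I(j)\overline{h_I(k)}$. Define
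\[
b=(q_{jk}r_jr_k)_{j,k=1}^n,\qquad f=(r_1,\dots,r_n).
\]
Then $\|f\|_2^2=n$. Each value of $b$ is an orthogonal projection, being
the conjugate of $Q$ by a diagonal matrix of signs.

The diagonal entries of $b$ are constant. For $j\ne k$, the product
$r_jr_k$ is a martingale difference at time $\max(j,k)$, and
$E_{\max(j,k)-1}r_k$ equals $r_k$ if $k<j$ and $0$ if $k>j$. Hence
\begin{equation}\label{form}
(\pi_bf)_j=r_j\sum_{k<j}q_{jk},\qquad\text{and so}\qquad
\langle\pi_bf,f\rangle=\sum_{k<j}q_{jk},
\end{equation}
the last sum running over both indices. Consider the contribution of
one interval $I$ to this sum. Pairs $k<j$ in the same third of $I$ give
real terms. The pairs in $I_0\times I_1$, $I_1\times I_2$ and
$I_0\times I_2$ give $|I|/9$ times $\omega$, $\omega$ and $\omega^2$
respectively. Thus
\begin{equation}\label{one}
\im\sum_{k<j}h_I(j)\overline{h_I(k)}
=\frac{|I|}9\im(2\omega+\omega^2)=\frac{|I|}{6\sqrt3}.
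\end{equation}
Summing over $I\in\mathcal T$ gives
\[
\im\langle\pi_bf,f\rangle=\frac m{6\sqrt3}\,\|f\|_2^2,
\qquad\text{whence}\qquad \|\pi_b\|\ge\frac m{6\sqrt3}.
\]

If $3^m\le n<3^{m+1}$, pad $b$ and $f$ with zeros. Since $n+1\le9^m$ and
$6\sqrt3\log9<23$, the stated bound follows. If $n\le2$, take
$b=\frac12(1+r_1)\mathrm{Id}$; a constant $f$ shows that
$\|\pi_b\|\ge\frac12$. \qed

\medskip
\noindent{\bf Remarks.} (i) By \eqref{form}, the Euclidean lengths of
$f$ and $\pi_bf$ are constant on $\mathbb T$. Regarding $f$ as a matrix
with one nonzero column, we get the same lower bound on $L^p(S_n^p)$ for
all $1\le p\le\infty$, where $S_n^p$ is the Schatten class. This covers
the lower estimate in the last corollary of \cite{M}.

(ii) The constant $1/23$ is not optimal. Formula \eqref{form} holds for
any matrix in place of $Q$. The choice $q_{jk}=1/(\pi(j-k))$,
$q_{jj}=0$, makes Mei's argument explicit and gives the bound
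$(\log n-1)/\pi$, but then one needs Hilbert's inequality to know that
$\|b\|_{L^\infty(M_n)}\le1$.

\medskip
The \emph{sweep} of $b$ is the function $S^2(b)=\sum_{k\ge1}|d_kb|^2$.
Its dimensional growth was studied by Blasco and Pott \cite{BP}. Mei
deduced the next theorem from his main theorem and the upper bound
\eqref{katz}. With the symbol above, \eqref{katz} is not needed.

\begin{theorem}[Mei]
There is $c>0$ such that, in each dimension $n$, some function $b$ with
$\|b\|_{L^\infty(M_n)}\le1$ satisfies $\|S^2(b)\|_{\BMO_c}\ge
c\log(n+1)$.
\end{theorem}

\noindent{\bf Proof.} For $n<9$ take
$b=\frac12(1+r_1)r_2\mathrm{Id}$, whose sweep has norm $\frac12$ in
$\BMO_c$. After padding with zeros, it remains to treat $n=3^m$ with
$m\ge2$. Let $b$ be the symbol constructed above and $G=S^2(b)$. Let
$A$ and $B$ be the first and last thirds of $\{1,\dots,n\}$, and put
\[
s=n/3,\qquad u=\sum_{k\in A}r_ke_k,\qquad v=\sum_{k\in B}r_ke_k,
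\]
where $(e_k)$ is the standard basis. Since $u$ is $\F_s$-measurable and
$E_sv=0$,
\begin{equation}\label{test}
|\langle Gu,v\rangle|=|\langle(G-E_sG)u,v\rangle|
\le\|G\|_{\BMO_c}\|u\|_2\|v\|_2=s\|G\|_{\BMO_c}.
\end{equation}
The matrix $d_jb$ retains exactly the off-diagonal entries of $b$ whose
larger index is $j$. So $(d_jb)v=0$ for $j\notin B$. For $j\in B$ and
$k\in A$ we have $q_{jk}=\omega^2/n$, which gives
$(d_jb)u=\frac13\omega^2r_je_j$. Therefore
\[
|\langle Gu,v\rangle|
=\Big|\sum_{j\in B}\langle(d_jb)u,(d_jb)v\rangle\Big|
=\frac13\Big|\sum_{j,k\in B,\ k<j}q_{jk}\Big|.
\]
The interval $\{1,\dots,n\}$ contributes a real number to the last sum.
The other contributions come from the intervals $I\subset B$, and by
\eqref{one} their imaginary parts add up to $(m-1)s/(6\sqrt3)$. Now
\eqref{test} yields $\|G\|_{\BMO_c}\ge(m-1)/(18\sqrt3)$. \qed

\section{Proof of Theorem 1.2}

For $x\in L^2(\M)$, with $d_0x=E_0x$, put
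\[
\|x\|_{\BMO_c}=\sup_{l\ge0}\Big\|E_l\sum_{k\ge l}|d_kx|^2
\Big\|_\infty^{1/2},\qquad
\|x\|_{\BMO}=\max\{\|x\|_{\BMO_c},\|x^*\|_{\BMO_c}\}.
\]
We quote one result, for the complex interpolation method.

\begin{theorem}[Musat \cite{Mu}]\label{musat}
If $1<p<s<\infty$, then $[\BMO,L^p(\M)]_{p/s}=L^s(\M)$ with equivalent
norms, the constants depending only on $p$ and $s$.
\end{theorem}

Since $\widetilde\pi_b(f)=(\pi_{b^*}(f^*))^*$, we may work with the pair
$\pi_b,\pi_{b^*}$. Let $K_s$ be the larger of their norms on $L^s(\M)$,
and $K_\infty$ the larger of their norms from $\M$ to $\BMO$. In the two
lemmas we assume that $E_0b=0$ and $b\in L^2(\M_N)$ for some $N$.
Applying \eqref{reg} to $\min(a,R)$ and letting $R\to\infty$ extends
\eqref{reg} to all positive $a\in L^1(\M_k)$.

The first lemma uses the localization in Mei's endpoint estimate. For
exponents at least $2$, H\"older's inequality is enough to complete it.

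\begin{lemma}\label{end}
If $2\le r<\infty$, then $K_\infty\le2\sqrt\rho\,K_r$.
\end{lemma}

\noindent{\bf Proof.} Let $\|f\|_\infty\le1$ and $g=\pi_b(f)$, and put
\[
w_l=E_l|g-E_lg|^2=E_l\sum_{k>l}|d_kg|^2.
\]
For a projection $e\in\M_l$ we have
$(g-E_lg)e=\pi_b(fe)-E_l\pi_b(fe)$. Hence
\[
\tau(w_le)=\|(g-E_lg)e\|_2^2\le\|(g-E_lg)e\|_r^2\,\tau(e)^{1-2/r}
\le4K_r^2\,\tau(e).
\]
Taking spectral projections of $w_l$ shows that $w_l\le4K_r^2$. By
\eqref{reg}, $\|g\|_{\BMO_c}\le2\sqrt\rho\,K_r$. The same bound applies
to $\pi_{b^*}(1)=b^*$. As $(d_kg)(d_kg)^*\le(d_kb)(d_kb)^*$, we also get
\[
\|g^*\|_{\BMO_c}\le\|b^*\|_{\BMO_c}\le2\sqrt\rho\,K_r.
\]
Exchanging $b$ and $b^*$ finishes the proof. \qed

\medskip
For smaller exponents we need only a qualitative fact.

\begin{lemma}\label{finite}
If $1<p<2$ and $K_p<\infty$, then $K_2<\infty$.
\end{lemma}

\noindent{\bf Proof.} The sum \eqref{def} is finite, so it suffices to
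show that each $d_kb$ is bounded. By \eqref{reg}, this will follow if
$\sigma=(E_{k-1}|d_kb|^2)^{1/2}$ is bounded. For $\lambda>0$ put
\[
e=1_{(\lambda,\infty)}(\sigma),\qquad a=\sigma^{-1}e\in\M_{k-1},\qquad
y=(d_kb)a=d_k(\pi_b(a)).
\]
Then $E_{k-1}|y|^2=e$, so $\|y\|_\infty^2\le\rho$ and
\[
\tau(e)=\|y\|_2^2\le\rho^{1-p/2}\|y\|_p^p
\le\rho^{1-p/2}(2K_p/\lambda)^p\,\tau(e).
\]
This forces $e=0$ for large $\lambda$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{extra}.} We have
$\pi_{E_Nb-E_0b}=E_N\pi_b$, and likewise for $b^*$. It is therefore
enough to prove $K_q\le CK_p$ for $b$ as in the lemmas, with $C$
independent of $N$, and then to let $N\to\infty$.

Put $r=\max(p,2)$. Then $K_r<\infty$, by hypothesis or by Lemma
\ref{finite}. Since $[\M,L^p(\M)]_{p/s}=L^s(\M)$, Theorem \ref{musat}
and Lemma \ref{end} give
\begin{equation}\label{int}
K_s\le C_{p,s,\rho}\,K_p^{p/s}K_r^{1-p/s},\qquad p<s<\infty.
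\end{equation}
If $p\ge2$, then $K_r=K_p$. If $p<2$, take $s=2$ in \eqref{int} and
absorb the power of $K_2$ on the left, as Mei does in his proof of the
John--Nirenberg inequality. In both cases $K_r\le C_{p,\rho}K_p$, and
\eqref{int} with $s=q$ gives $K_q\le C_{p,q,\rho}K_p$. \qed

\medskip
This argument does not reach $q<p$. For dyadic symbols that lie in BMO
with respect to the operator norm, that range is treated in \cite{M2}.

\end{document}
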